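\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{\Large\bf A short proof of the $L\log L$ criterion for multitype superdiffusions with non-local branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short analytic proof of the $L\log L$ criterion of Chen, Ren and Song for the fundamental martingale of a multitype superdiffusion with non-local branching. Both directions come from the log-Laplace equation, paired once with the principal eigenfunction and once with its own solution. No change of measure or spine is used. The proof also shows that the hypothesis of intrinsic ultracontractivity can be dropped.
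\end{abstract}

\section{Introduction}

\subsection{Previous results}

Let $Z_n$ be the size of the $n$th generation of a Galton--Watson process whose offspring number $L$ has mean $m\in(1,\infty)$. By the theorem of Kesten and Stigum \cite{KS}, the limit of $Z_n/m^n$ is positive with positive probability exactly when $E(L\log^+L)<\infty$. A classical proof uses Laplace transforms, see \cite[Chapter I]{AN}. Asmussen and Hering \cite{AH} extended the theorem to branching Markov processes. For recent work on general type spaces, see \cite{AD,BBC}.

Lyons, Pemantle and Peres \cite{LPP} found a proof by size-biasing. Their method was carried over to superdiffusions with local branching in \cite{LRS} and to multitype continuous-state branching processes in \cite{KP}. Chen, Ren and Song \cite{CRS} used it for multitype superdiffusions with non-local branching, which are the subject of this paper. They derive a spine decomposition from a non-local Feynman--Kac formula. They then control the mass immigrating along the spine by Borel--Cantelli and second moment arguments, under the assumption of intrinsic ultracontractivity. Ren, Song and Yang \cite{RSY} treat more general non-local mechanisms, also by a spine decomposition.

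The work closest in method to ours is that of Ren, Song and Zhang \cite{RSZ}. For local branching, they obtain the criterion from the log-Laplace equation in the course of constructing a Seneta--Heyde norming. Their argument uses backward iterates, intrinsic ultracontractivity and a hypothesis on extinction probabilities.

We also start from the log-Laplace equation, and our proof of sufficiency is the classical Laplace transform argument. The new part is the proof of necessity. There the solution has to be compared with a multiple of the principal eigenfunction. We make this comparison in the energy norm instead of pointwise. It then takes only a few lines, and the spectral gap replaces intrinsic ultracontractivity.

\subsection{Model: multitype superdiffusions}

The model is that of \cite{CRS}. Let $S=\{1,\dots,K\}$ with $K\ge2$, let $D\subset\R^d$ be a domain of finite Lebesgue measure, and put $E=D\times S$. We write $z=(x,i)$ for points of $E$, and $dz$ for the product of Lebesgue measure and counting measure. The inner product and norm of $L^2(E,dz)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. We write $\langle f,\mu\rangle=\int f\,d\mu$, and use the same symbol for a probability and its expectation.

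Mass of type $i$ moves as the diffusion with generator $\nabla\cdot(A^i\nabla)$, killed on leaving $D$. The matrix $A^i$ is symmetric, bounded and uniformly elliptic, with $C^{2,\gamma}$ entries. Let $P^0_t$ be the semigroup of this motion on $E$, under which the type never changes. Its generator $\cL$ in $L^2(E,dz)$ is self-adjoint and non-positive.

The branching is specified by bounded Borel functions $b,n\ge0$ on $E$, a kernel $F$ from $E$ to $(0,\infty)$ with
\[
\int_0^\infty u\,F(z;du)\le n(z),
\]
and Borel functions $p^{(i)}_j\ge0$ on $D$ with $\sum_jp^{(i)}_j=1$. Put
\[
\pi f(x,i)=\sum_{j\in S}p^{(i)}_j(x)f(x,j),\qquad Jf=b\,n\,\pi f,
\]
and, for bounded $f\ge0$,
\[
G(f)(z)=b(z)\int_0^\infty\Phi\big(u\,\pi f(z)\big)F(z;du),\qquad \Phi(y)=e^{-y}-1+y.
\]
We will use the elementary bounds
\begin{equation}\label{Phi}
(y-1)^+\le\Phi(y)\le y\,(1\wedge y),\qquad y\ge0.
\end{equation}
In particular $0\le G(f)\le Jf$. In this notation the branching mechanism of \cite{CRS} is $\psi(\cdot\,;f)=bf-Jf+G(f)$.

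The superdiffusion $\{\chi_t,\bP_\mu\}$ is the Markov process on the finite measures on $E$ such that, for bounded Borel $f\ge0$,
\begin{equation}\label{Laplace}
\bP_\mu e^{-\langle f,\chi_t\rangle}=e^{-\langle V_tf,\mu\rangle},
\end{equation}
where $V_tf$ is the unique locally bounded non-negative solution of
\begin{equation}\label{V}
V_tf=P^0_tf+\int_0^tP^0_s\big[(J-b)V_{t-s}f-G(V_{t-s}f)\big]ds .
\end{equation}
Its mean is $\bP_\mu\langle f,\chi_t\rangle=\langle T_tf,\mu\rangle$, where $T_tf$ is the unique locally bounded solution of
\begin{equation}\label{T}
T_tf=P^0_tf+\int_0^tP^0_s(J-b)T_{t-s}f\,ds .
\end{equation}
See \cite{DGL} and \cite[Chapter 2]{Li} for these facts.

As in \cite{CRS}, we impose the symmetry condition
\begin{equation}\label{symm}
b(x,i)n(x,i)p^{(i)}_j(x)=b(x,j)n(x,j)p^{(j)}_i(x),\qquad x\in D,\ i,j\in S.
\end{equation}
We also assume irreducibility: if $i\ne j$ are joined by an edge whenever the function in \eqref{symm} is positive on a set of positive measure, then the resulting graph on $S$ is connected.

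\section{Main result}

We first recall the standard facts about $T_t$ that are needed to state the theorem. By \eqref{symm}, $J$ is a bounded symmetric operator on $L^2(E,dz)$. So by \eqref{T}, $T_t$ extends to the semigroup of the self-adjoint operator $\cL+J-b$, whose domain is that of $\cL$. Since $D$ has finite measure, $\cL$ has compact resolvent, and hence so does $\cL+J-b$. Let $\{\phi_k\}$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$.

The switched diffusion with generator $\cL+J-bn$ has a strictly positive transition density \cite[Theorem 5.3]{CZ}. The semigroup $T_t$ is its Feynman--Kac transform by the bounded function $b(n-1)$, so $T_t$ also has a strictly positive density with respect to $dz$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS},
\[
\lambda_1>\lambda_2,
\]
and $\phi:=\phi_1$ can be chosen so that $\phi>0$ and $T_t\phi=e^{\lambda_1t}\phi$ everywhere on $E$.

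\begin{assumption}\label{assume}
$\lambda_1>0$ and $\phi$ is bounded.
\end{assumption}

This assumption is in force from now on. By the Markov property,
\[
W_t:=e^{-\lambda_1t}\langle\phi,\chi_t\rangle
\]
is a non-negative $\bP_\mu$-martingale. Its almost sure limit $W_\infty$ is called non-degenerate if $\bP_\mu(W_\infty>0)>0$. Define
\[
l(z)=\int_0^\infty u\,\pi\phi(z)\log^+\!\big(u\,\pi\phi(z)\big)F(z;du).
\]

\begin{thm}\label{main}
Suppose that Assumption \ref{assume} holds, and let $\mu$ be a non-zero finite measure on $E$. Then $W_\infty$ is non-degenerate under $\bP_\mu$ if and only if
\begin{equation}\label{LlogL}
\int_D\phi(x,i)\,b(x,i)\,l(x,i)\,dx<\infty\quad\text{for every } i\in S.
\end{equation}
In that case $W_t\to W_\infty$ in $L^1(\bP_\mu)$.
\end{thm}

This is the main theorem of \cite{CRS}, without the hypothesis of intrinsic ultracontractivity made there. As far as we know, the removal of that hypothesis is new.

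Section \ref{s:hardy} proves an inequality for the quadratic form of the mean semigroup. Section \ref{s:laplace} draws two consequences from the log-Laplace equation. The theorem is proved in Section \ref{s:proof}.

\section{A Hardy-type inequality}\label{s:hardy}

For $f\in L^2(E,dz)$ put
\[
f^\perp=f-(f,\phi)\phi,\qquad \cQ(f)=\sum_{k\ge2}(\lambda_1-\lambda_k)(f,\phi_k)^2 .
\]
The next lemma combines two familiar ideas. One is the duality between an energy norm and its Green norm, as used by Kipnis and Varadhan \cite{KV}. The other is that a positive superharmonic function yields a Hardy inequality, see for instance \cite{Fi}.

\begin{lemma}\label{hardy}
There is a constant $C$ such that, whenever $0\le g\le J\phi$ and $\cQ(f)<\infty$,
\[
(g,f^\perp)^2\le C\,(g,\phi)\,\cQ(f).
\]
\end{lemma}

\begin{proof}
By approximation, we may assume that $f$ is a finite linear combination of the $\phi_k$ with $k\ge2$. The operator $H=\lambda_1+b-\cL$ is self-adjoint, and $H\ge\lambda_1>0$. Its inverse preserves positivity, being the $\lambda_1$-resolvent of the spatial motion killed at rate $b$. The eigenvalue equations read
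\[
H\phi_k=(\lambda_1-\lambda_k)\phi_k+J\phi_k .
\]
Taking $k=1$ gives $H^{-1}g\le H^{-1}J\phi=\phi$. Taking $k\ge2$ gives
\[
(f,Hf)=\cQ(f)+(f,Jf)\le C\,\cQ(f),\qquad C:=1+\frac{\|J\|}{\lambda_1-\lambda_2}.
\]
By the Cauchy--Schwarz inequality, $(g,f)^2\le(g,H^{-1}g)(f,Hf)\le C(g,\phi)\cQ(f)$.
\end{proof}

\section{The log-Laplace equation}\label{s:laplace}

Let $\nu(dz)=\phi(z)dz$. This is a finite measure with $\langle\phi,\nu\rangle=1$. Fix $\theta>0$ and a time horizon $\tau>0$. For $0\le t\le\tau$ define
\[
v_t=\theta^{-1}e^{\lambda_1t}\,V_{\tau-t}(\theta e^{-\lambda_1\tau}\phi),\qquad
\Gamma_t=\theta^{-1}e^{\lambda_1t}\,G(\theta e^{-\lambda_1t}v_t).
\]
By \eqref{Laplace},
\begin{equation}\label{v0}
(v_0,\phi)=-\theta^{-1}\log\bP_\nu e^{-\theta W_\tau}.
\end{equation}
The variation of constants formula (Lemma \ref{duhamel} in the Appendix), applied to $\theta e^{-\lambda_1\tau}\phi$ at time $\tau-t$, gives
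\begin{equation}\label{mild}
v_t=\phi-\int_t^\tau e^{-\lambda_1(s-t)}\,T_{s-t}\Gamma_s\,ds .
\end{equation}
In particular $0\le v_t\le\phi$, and therefore $0\le\Gamma_t\le J\phi$.

\begin{proposition}\label{energy}
For $0\le t\le\tau$,
\begin{equation}\label{mass}
(v_t,\phi)=1-\int_t^\tau(\Gamma_s,\phi)\,ds .
\end{equation}
Moreover,
\begin{equation}\label{en}
\int_0^\tau\cQ(v_t)\,dt\le\frac12 .
\end{equation}
\end{proposition}

\begin{proof}
Put $c_k(t)=(v_t,\phi_k)$. Pairing \eqref{mild} with $\phi_k$ gives
\[
c_k(t)=\delta_{1k}-\int_t^\tau e^{-(\lambda_1-\lambda_k)(s-t)}(\Gamma_s,\phi_k)\,ds .
\]
The case $k=1$ is \eqref{mass}. For every $k$, the function $c_k$ is absolutely continuous, with $c_k'=(\lambda_1-\lambda_k)c_k+(\Gamma_t,\phi_k)$ a.e. Multiply by $c_k$, integrate over $[0,\tau]$ and sum over $k$. Since $v_t$ and $\Gamma_t$ are bounded in $L^2(E,dz)$, Parseval's identity yields
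\[
\tfrac12\big(\|v_\tau\|^2-\|v_0\|^2\big)=\int_0^\tau\cQ(v_t)\,dt+\int_0^\tau(\Gamma_t,v_t)\,dt .
\]
As $\|v_\tau\|=\|\phi\|=1$ and $(\Gamma_t,v_t)\ge0$, this proves \eqref{en}.
\end{proof}

\section{$L\log L$ criterion}\label{s:proof}

We first reduce to the initial measure $\nu$. This step is standard, and a similar one is made in \cite{CRS}.

\begin{proposition}\label{reduce}
Let $c\in\{0,1\}$. If $\bP_\nu W_\infty=c$, then $\bP_\mu W_\infty=c\langle\phi,\mu\rangle$ for every finite measure $\mu$ on $E$.
\end{proposition}

\begin{proof}
Put $h(z)=\bP_{\delta_z}W_\infty$. Then $0\le h\le\phi$ by Fatou's lemma. By \eqref{Laplace},
\[
-\theta^{-1}\log\bP_\mu e^{-\theta W_t}=\int_E\Big(-\theta^{-1}\log\bP_{\delta_z}e^{-\theta W_t}\Big)\mu(dz),
\]
and the integrand lies between $0$ and $\phi$ by Jensen's inequality. Letting $t\to\infty$ and then $\theta\downarrow0$, we get $\bP_\mu W_\infty=\langle h,\mu\rangle$. The Markov property at time $1$ now gives $h=e^{-\lambda_1}T_1h$.

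If $(h,\phi)=\bP_\nu W_\infty=c\in\{0,1\}$, then $h=c\phi$ a.e., because $0\le h\le\phi$ and $\|\phi\|=1$. Since $T_1$ has a density, $h=e^{-\lambda_1}T_1(c\phi)=c\phi$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define a measure $\rho$ on $(0,\infty)$ by
\[
\rho(B)=\int_E\phi(z)b(z)\int_0^\infty u\,\pi\phi(z)\,1_B\big(u\,\pi\phi(z)\big)F(z;du)\,dz .
\]
Its total mass is at most $(J\phi,\phi)<\infty$, and \eqref{LlogL} says that $\int\log^+r\,\rho(dr)<\infty$.

\medskip
\noindent\emph{Sufficiency.} Assume \eqref{LlogL}. The upper bound in \eqref{Phi} and $v_t\le\phi$ give
\[
(\Gamma_t,\phi)\le\int\big(1\wedge\theta e^{-\lambda_1t}r\big)\,\rho(dr).
\]
Integrating in $t$ and using \eqref{mass}, we obtain
\[
1-(v_0,\phi)\le\frac1{\lambda_1}\int\big[(1\wedge\theta r)+\log^+(\theta r)\big]\rho(dr)=:\varepsilon(\theta).
\]
Let $\tau\to\infty$ in \eqref{v0}. By Jensen's inequality,
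\[
\bP_\nu W_\infty\ge-\theta^{-1}\log\bP_\nu e^{-\theta W_\infty}\ge1-\varepsilon(\theta).
\]
By dominated convergence, $\varepsilon(\theta)\to0$ as $\theta\downarrow0$. Together with Fatou's lemma this gives $\bP_\nu W_\infty=1$. Hence $\bP_\mu W_\infty=\langle\phi,\mu\rangle>0$ by Proposition \ref{reduce}, and $W_t\to W_\infty$ in $L^1(\bP_\mu)$ by Scheff\'e's lemma.

\medskip
\noindent\emph{Necessity.} Assume that $W_\infty$ is non-degenerate under $\bP_\mu$. By Proposition \ref{reduce},
\[
a:=-\log\bP_\nu e^{-W_\infty}>0 .
\]
Take $\theta=1$ and any $\tau>0$. Since $e^{-W_t}$ is a bounded submartingale, \eqref{v0} gives $(v_0,\phi)\ge a$. Hence, by \eqref{mass},
\begin{equation}\label{two}
a\le(v_t,\phi)\le1\quad(0\le t\le\tau),\qquad\int_0^\tau(\Gamma_t,\phi)\,dt\le1 .
\end{equation}

We bound $\Gamma_t$ from below by keeping only the large values of $u$. Put
\[
U_t(z)=\big\{u:\ u\,\pi\phi(z)>2e^{\lambda_1t}/a\big\},\qquad
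\beta_t(z)=b(z)\int_{U_t(z)}u\,F(z;du).
\]
On $U_t$ we have $e^{\lambda_1t}<\frac a2u\,\pi\phi$. So the lower bound in \eqref{Phi} and then \eqref{two} give
\begin{equation}\label{lower}
\Gamma_t\ge b\int_{U_t}\big(u\,\pi v_t-e^{\lambda_1t}\big)F(\cdot\,;du)
\ge\beta_t\,\pi\Big(v_t-\frac a2\phi\Big)
\ge\beta_t\,\pi\Big(\frac a2\phi+v_t^\perp\Big).
\end{equation}
For bounded $f$ we have $(\beta_t\,\pi f,\phi)=(g_t,f)$, where
\[
g_t(x,j)=\sum_{i\in S}\beta_t(x,i)\,p^{(i)}_j(x)\,\phi(x,i).
\]
Since $0\le\beta_t\le bn$, the symmetry \eqref{symm} shows that $0\le g_t\le J\phi$. Pair \eqref{lower} with $\phi$ and apply Lemma \ref{hardy}. For a.e.\ $t\in[0,\tau]$,
\[
(\Gamma_t,\phi)\ge\frac a2(g_t,\phi)-\sqrt{C(g_t,\phi)\cQ(v_t)}\ge\frac a4(g_t,\phi)-\frac Ca\,\cQ(v_t).
\]
Integrating, and using \eqref{two} and \eqref{en}, we find
\[
\frac a4\int_0^\tau(g_t,\phi)\,dt\le1+\frac C{2a}.
\]
Neither $g_t$ nor the right side depends on $\tau$, and $(g_t,\phi)=\rho\big((2e^{\lambda_1t}/a,\infty)\big)$. Therefore
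\[
\frac1{\lambda_1}\int\log^+(ar/2)\,\rho(dr)=\int_0^\infty(g_t,\phi)\,dt<\infty .
\]
Since $\rho$ is finite and $\log^+r\le\log^+(ar/2)+\log(2/a)$, condition \eqref{LlogL} follows.
\end{proof}

\section{Appendix: Variation of constants}

The following formula is well known, and its analogue for local branching is used in \cite{RSZ}. We include the proof for completeness.

\begin{lemma}\label{duhamel}
For every bounded Borel function $f\ge0$ on $E$ and every $t\ge0$,
\[
V_tf=T_tf-\int_0^tT_sG(V_{t-s}f)\,ds .
\]
\end{lemma}

\begin{proof}
Put $G_t=G(V_tf)$, which is locally bounded, and let $y_t$ be the right side of the asserted identity. Substituting \eqref{T} into both terms of $y_t$ and using Fubini's theorem, we get
\[
y_t=P^0_tf+\int_0^tP^0_s\big[(J-b)y_{t-s}-G_{t-s}\big]ds .
\]
By \eqref{V}, $V_tf$ solves the same linear equation. Since $J-b$ is bounded in the supremum norm, Gronwall's inequality gives $y_t=V_tf$.
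\end{proof}

\end{document}
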